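\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={160mm,245mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}

\title{A Short Construction of the $1d$ Self-repelling Brownian Polymer}
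\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giles and Gr\"afner showed that the one-dimensional self-repelling Brownian polymer with a singular interaction, such as the Dirac delta, exists as the limit in law of its mollifications. We give a short, self-contained proof of their theorem, for the same interactions and for every environment law that is absolutely continuous with respect to the stationary one. Uniqueness of the limit comes from testing the forward equation of the environment against a truncation of its own solution in Wiener chaos. No backward equation has to be solved.

We also recover the characterisation of the polymer as the unique energy solution of its SDE, and we remove the infrared assumption from that result.
\end{abstract}

\bigskip\noindent
{\it Key words and phrases.} Self-repelling Brownian polymer, singular SDEs, martingale problem, forward equation, Wiener chaos, energy solutions.

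\section{Introduction and main results}

A Brownian particle on the line that is pushed down the slope of its own occupation density $L_t$ is known as the self-repelling Brownian polymer (SRBP). Its formal equation of motion is
\[
\dd X_t=\dd B_t-\beta^2L_t'(X_t)\,\dd t=\dd B_t-\beta^2\Big(\int_0^t\delta'(X_t-X_s)\,\dd s\Big)\dd t,\qquad X_0=0 .
\]
One expects $L_t$ to be as rough as Brownian local time, so the drift has no classical meaning.

The model goes back to \cite{APP83,NRW87}. Much of the rigorous work on it replaces $\delta$ by a smooth function and studies large scales. This has produced superdiffusive bounds in $d=1$ \cite{TTV12}, an invariance principle at weak coupling in $d=2$ \cite{CG24}, and diffusive limits in $d\geqslant3$ \cite{HTV12a}. The singular process in $d=1$ was constructed by Giles and Gr\"afner \cite{GG25}, using the theory of energy solutions developed in \cite{GJ14,GJ13,GP18,GP20,GPP24}. To our knowledge theirs is the only proof so far. The purpose of this paper is to give a simpler one.

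\subsection{The model and the convergence theorem}

Let $\calS$ and $\calS'$ be the spaces of real Schwartz functions and real tempered distributions on $\bbR$. Throughout, we fix $\beta\geqslant0$ and an interaction $V\in\calS'$ subject to the assumption of \cite{GG25}, which allows $V=\delta$.

\begin{assumption}\label{ass}
The Fourier transform $\hat V$ is a non-negative function, and $\sup_{z\in\bbZ}\int_z^{z+1}\hat V(q)\,\dd q<\infty$.
\end{assumption}

Let $\pi$ be the centred Gaussian measure on $\calS'$ with covariance $V(x-y)$. Take an even $\rho\in\calS$ with $\int\rho=1$; this includes every positive definite mollifier. For $\eps\in(0,1]$ and $\omega\in\calS'$ put
\[
\rho_\eps:=\eps^{-1}\rho(\cdot/\eps),\qquad \omega^\eps:=\rho_\eps*\omega,\qquad V^\eps:=\rho_\eps*\rho_\eps*V .
\]
Sample $\omega$ from a probability measure $\pi_0\ll\pi$, and let $B$ be an independent Brownian motion. The mollified polymer is the strong solution of
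\begin{equation}\label{eq:sde}
\dd X^\eps_t=\dd B_t-\beta\omega^\eps(X^\eps_t)\,\dd t-\beta^2\Big(\int_0^t(V^\eps)'(X^\eps_t-X^\eps_s)\,\dd s\Big)\dd t,\qquad X^\eps_0=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ satisfy Assumption \ref{ass} and let $\pi_0\ll\pi$. As $\eps\to0$, the pair $(\omega^\eps,X^\eps)$ converges in law on $\calS'\times C(\bbR_+,\bbR)$, and the limit does not depend on $\rho$.
\end{theorem}

When $\dd\pi_0/\dd\pi\in L^2(\pi)$, this is the main result of \cite{GG25} (Theorems 1.3 and 6.2 there). Its full version also identifies the limit, and we turn to this next.

\subsection{The environment process and the limiting law}

For $U,\omega\in\calS'$ and a continuous path $X$ started at $0$, the environment seen from $X$ is the $\calS'$-valued path
\begin{equation}\label{eq:env}
\calE^U_t(\omega,X):=\omega(\cdot+X_t)+\beta\int_0^tU'(\cdot+X_t-X_s)\,\dd s .
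\end{equation}
Set $\eta^\eps:=\calE^{V^\eps}(\omega^\eps,X^\eps)$, so that \eqref{eq:sde} reads $\dd X^\eps_t=\dd B_t-\beta\eta^\eps_t(0)\,\dd t$. In the limit, the environment should solve
\begin{equation}\label{eq:spde}
\dd\eta_t=\tfrac12\eta_t''\,\dd t+\eta_t'\,\dd B_t-\beta\big(\eta_t'\,\eta_t(0)-V'\big)\dd t .
\end{equation}
Definition \ref{def:mp} formulates \eqref{eq:spde} as a martingale problem. It also defines, as functionals of $\eta$, the integral $\int_0^t\eta_s(0)\,\dd s$ and the martingale part $M^\phi$ of $\eta(\phi)$ for $\phi\in\calS$. Since $\eta^\eps_0=\omega^\eps$, the following result contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:full}
Under the assumptions of Theorem \ref{thm:main}, $(\eta^\eps,B,X^\eps)$ converges in law on $C(\bbR_+,\calS'\times\bbR^2)$ to a limit $(\eta,B,X)$ whose law does not depend on $\rho$. It satisfies $\eta=\calE^V(\eta_0,X)$, and if $\pi_0=\pi$ then $\eta_t\sim\pi$ for all $t$.

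If $\dd\pi_0/\dd\pi\in L^2(\pi)$, then $\eta$ is the unique solution in law of the martingale problem started from $\pi_0$, it is a Markov process, and
\begin{equation}\label{eq:ident}
M^\phi_t=-\int_0^t\eta_s(\phi')\,\dd B_s,\qquad X_t=B_t-\beta\int_0^t\eta_s(0)\,\dd s .
\end{equation}
\end{theorem}

The relations \eqref{eq:ident} are the ones by which \cite[Definition 6.1]{GG25} defines $X$ from $\eta$.\footnote{The sign in the first relation is dictated by \eqref{eq:spde}, since $\eta'(\phi)=-\eta(\phi')$.} Energy solutions, which we recall in Definition \ref{def:energy}, play no role in the proof of Theorem \ref{thm:full}. Two further lemmas give the characterisations in \cite[Theorems 1.5 and 1.6]{GG25}.

\begin{theorem}\label{thm:energy}
Suppose that $\dd\pi_0/\dd\pi\in L^2(\pi)$, and let $(\eta,X)$ be as in Theorem \ref{thm:full}.
\begin{enumerate}
\item[(a)] The process $\eta$ is the unique energy solution in law of \eqref{eq:spde} started from $\pi_0$.
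\item[(b)] Let $V\neq0$. If $\tilde\omega\sim\pi_0$, if $\tilde X$ is a continuous process with $\tilde X_0=0$, and if $\calE^V(\tilde\omega,\tilde X)$ is an energy solution, then $(\tilde\omega,\tilde X)$ has the law of $(\eta_0,X)$.
\end{enumerate}
\end{theorem}

In \cite{GG25}, part (b) is proved under power-law bounds on $\hat V$ near the origin. We do not revisit the superdiffusive bounds of that paper.

\paragraph{Method and relation to earlier work.}
We keep the outline of \cite{GG25}, in which tightness is followed by uniqueness for the environment. We also keep its two basic estimates, the It\^o trick and the graded sector bound, and its formula for $B$ in terms of $\eta$. All of these are proved below, and no result of \cite{GG25} is assumed. The simplifications are as follows.

The main one concerns uniqueness. In \cite[Section 5]{GG25} it is obtained by duality, from a solution of the backward equation in a Sobolev space weighted by the number operator. Constructing that solution takes a truncated equation, a commutator estimate for small coupling and a compactness argument, and a rescaling then removes the smallness. We observe that the It\^o trick, read by duality, already bounds the time-integrated density $w$ of a solution in the unweighted space $\calH^1$. When the forward equation is tested against the first $n$ chaoses of $w$, the singular terms cancel except for one, which has size $\sqrt n\,\|w_n\|_1\|w_{n+1}\|_1$. Uniqueness then follows, for every $\beta$, from $\sum n^{-1/2}=\infty$. This truncation is the argument behind Carleman's criterion for Jacobi matrices. We take it from Horv\'ath, T\'oth and Vet\H o \cite[Proposition 1]{HTV12b}, who used it to simplify the central limit theorem under the graded sector condition of \cite{SVY00}.

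Second, we take the limit of environment, noise and polymer together, with all approximations stationary for the same measure $\pi$. It\^o's formula for polynomials and the relations \eqref{eq:ident} then pass directly to the limit. This removes the Young integration of \cite[Section 3.3]{GG25}, and the approximation of $X$ by continuous functionals of $\eta$ in \cite[Section 6.1]{GG25}.

Finally, for Theorem \ref{thm:energy}(b), we read off $X_t$ by comparing $\eta_t$ with $\eta_0$ far from the origin. This replaces the weighted Besov estimates of \cite[Section 6.2]{GG25}.

\paragraph{Structure of the paper.}
Section \ref{sec:back} fixes notation and treats the mollified polymer. Section \ref{sec:gen} introduces the limiting generator and its martingale problem. Existence is proved in Section \ref{sec:exist} and uniqueness in Section \ref{sec:unique}. Theorem \ref{thm:full} follows in Section \ref{sec:conv}, and Theorem \ref{thm:energy} in Section \ref{sec:char}.

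\section{Background}\label{sec:back}

We first collect standard facts from Gaussian analysis, for which we refer to \cite{Jan97}. We then prove what we need about the mollified polymer.

\subsection{Notation and Gaussian analysis}

\paragraph{The measure $\pi$.}
Write $\hat\phi(q)=\int e^{-iqx}\phi(x)\,\dd x$ and $\mu(\dd q)=\hat V(q)\,\dd q/2\pi$. Under $\pi$, the variables $\ell_\phi(\omega):=\omega(\phi)$, $\phi\in\calS$, have covariance
\[
(\phi,\psi):=\int\hat\phi\,\overline{\hat\psi}\,\dd\mu=(V*\psi)(\phi).
\]
The measure $\pi$ is invariant under translations and under $\omega\mapsto-\omega$. It is carried by a separable Hilbert space $E$ that embeds continuously in $\calS'$ \cite[Chapter 3]{Hid80}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2:=L^2(\pi)$.

\paragraph{Chaos decomposition.}
The algebra $\calP$ of polynomials in the variables $\ell_\phi$ is dense in $L^2=\bigoplus_{n\geqslant0}H_n$. We identify $u\in H_n$ with its symmetric Fourier kernel, so that the Wick power ${:}\ell_\phi^n{:}$ corresponds to $\hat\phi^{\otimes n}$ and $\|u\|^2=n!\int|u|^2\,\dd\mu^{\otimes n}$. For $u\in L^2$, let $u_n$ be its component in $H_n$, and let $\Pi_nu:=u_0+\dots+u_n$. The components of a polynomial are polynomials, and they have Schwartz kernels. The number operator $\calN$ is multiplication by $n$ on $H_n$. Hypercontractivity states that
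\begin{equation}\label{eq:hyper}
\|u\|_{L^p(\pi)}\leqslant\|(p-1)^{\calN/2}u\|,\qquad p\geqslant2 .
\end{equation}

\paragraph{The spaces $\calH^{\pm1}$.}
Let $\nabla$ be the skew-adjoint generator of translations on $L^2$, that is, $\nabla u(\omega)=\partial_xu(\omega(\cdot+x))|_{x=0}$. On $\calP$ it is the derivation with $\nabla\ell_\phi=-\ell_{\phi'}$. On $H_n$ it is multiplication by $-iq_{[n]}$, where $q_{[n]}:=q_1+\dots+q_n$. Let $\calH^1$ be its domain and $\calH^{-1}\supset L^2$ the dual space, with norms
\[
\|u\|_{\pm1}:=\|(1-\nabla)^{\pm1}u\| .
\]
The duality pairing is also written $\langle\cdot,\cdot\rangle$. A dense subspace of the domain that is invariant under the group is a core \cite[Theorem VIII.11]{RS80}, so $\calP$ is dense in $\calH^1$.

\paragraph{The operators $a_\eps$.}
Put $e_\eps:=\ell_{\rho_\eps}$, and let $a_\eps$ be the derivation of $\calP$ with $a_\eps\ell_\phi=(\phi,\rho_\eps)$. By Gaussian integration by parts, multiplication by $e_\eps$ equals $a_\eps+a_\eps^*$ on $\calP$. In terms of kernels, for $u\in H_n$,
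\begin{equation}\label{eq:a}
e_\eps(q)=\hat\rho(\eps q),\qquad a_\eps u(q_1,\dots,q_{n-1})=n\int\hat\rho(\eps q_n)\,u(q_1,\dots,q_n)\,\mu(\dd q_n).
\end{equation}

\subsection{The mollified SRBP}

In this subsection $\eps>0$ is fixed and $\pi_0=\pi$. The function $V^\eps$ has bounded derivatives of all orders. The field $\omega^\eps$ is smooth, and it almost surely grows at most linearly, by stationarity and Borel--Cantelli. Hence \eqref{eq:sde} has a unique global strong solution, whose law given $\omega$ is described by Girsanov's formula \cite[Corollary 3.5.16]{KS91}.

It is convenient to remove one mollifier from $\eta^\eps$ and to work with
\[
\xi^\eps:=\calE^{\rho_\eps*V}(\omega,X^\eps).
\]
As with the Galerkin schemes of \cite{GJ13,GP20}, the reference measure then does not change with $\eps$. We have $\xi^\eps_0=\omega$, $\eta^\eps_t=\rho_\eps*\xi^\eps_t$, and
\begin{equation}\label{eq:Xeps}
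X^\eps_t=B_t-\beta\int_0^te_\eps(\xi^\eps_s)\,\dd s .
\end{equation}
For the rest of the section we write $\xi,X$ for $\xi^\eps,X^\eps$.

\begin{lemma}\label{lem:gen}
Let $\calL^\eps:=\frac12\nabla^2-\beta(a_\eps^*\nabla+\nabla a_\eps)$. Then $\calL^\eps-\frac12\nabla^2$ is a derivation of $\calP$, and for $F\in\calP$,
\begin{equation}\label{eq:ito}
F(\xi_t)=F(\xi_0)+\int_0^t\calL^\eps F(\xi_s)\,\dd s+\int_0^t\nabla F(\xi_s)\,\dd B_s .
\end{equation}
\end{lemma}

\begin{proof}
In Stratonovich form, \eqref{eq:env} gives $\dd\xi_t(\phi)=-\xi_t(\phi')\circ\dd X_t-\beta(\phi',\rho_\eps)\,\dd t$. The commutator $[a_\eps,\nabla]$ is the derivation that sends $\ell_\phi$ to $-(\phi',\rho_\eps)$. The chain rule therefore yields
\[
\dd F(\xi_t)=\nabla F(\xi_t)\circ\dd X_t+\beta[a_\eps,\nabla]F(\xi_t)\,\dd t .
\]
By \eqref{eq:Xeps}, this is \eqref{eq:ito} with the operator $\frac12\nabla^2-\beta e_\eps\nabla+\beta[a_\eps,\nabla]$. That operator equals $\calL^\eps$, because $e_\eps=a_\eps+a_\eps^*$.
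\end{proof}

The next lemma is the stationarity and Yaglom reversibility found in \cite{TTV12}. We prove it by a change of measure, so that no question about domains arises.

\begin{lemma}\label{lem:rev}
For $T>0$, the process $(-\xi_{T-t},B_{T-t}-B_T)_{t\leqslant T}$ has the law of $(\xi_t,B_t)_{t\leqslant T}$. In particular, $\xi_T\sim\pi$.
\end{lemma}

\begin{proof}
Regard $\xi$, $b_t:=\beta e_\eps(\xi_t)$ and $B_t=X_t+\int_0^tb_s\,\dd s$ as functions of the pair $(\omega,(X_t)_{t\leqslant T})$. Let $\bbP$ be the law of this pair, and define
\[
R(\omega,X):=(-\xi_T,\,X_{T-\cdot}-X_T).
\]
Substitution in \eqref{eq:env} shows that $\xi_t\circ R=-\xi_{T-t}$. Hence $b_t\circ R=-b_{T-t}$ and $B_t\circ R=B_{T-t}-B_T$, and we must show that $R$ preserves $\bbP$.

Let $\bbQ$ be the product of $\pi$ and Wiener measure. By Girsanov's theorem, $\bbP=D\,\bbQ$ with $D=\exp(-\int_0^Tb\,\dd X-\frac12\int_0^Tb^2\,\dd t)$. Composition with $R$ turns the left-point Riemann sums for $\int b\,\dd X$ into right-point sums, so
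\[
D\circ R=D\,e^{-[b,X]_T},
\]
where $[b,X]$ is the quadratic covariation. With $\psi:=\beta\int_0^T\rho_\eps'(\cdot-X_t)\,\dd t\in\calS$, we compute
\[
[b,X]_T=\beta\int_0^T(\omega^\eps)'(X_t)\,\dd t+\beta^2\int_0^T\!\!\int_0^t(V^\eps)''(X_t-X_s)\,\dd s\,\dd t=-\omega(\psi)-\tfrac12(\psi,\psi).
\]
For fixed $X$, the exponential of this is a Cameron--Martin density. Thus, under $\bbQ':=e^{[b,X]_T}\bbQ$, the path $X$ is a Brownian motion and, given $X$, the field $\omega+V*\psi$ has law $\pi$. Since $\xi_T$ is the translate of this field by $X_T$, the map $R$ sends $\bbQ'$ to $\bbQ$. It therefore sends $\bbP=(D\circ R)\,\bbQ'$ to $D\,\bbQ=\bbP$.
\end{proof}

Time reversal gives the It\^o trick by the usual forward-backward martingale argument \cite{LZ88,GJ13}. For $f\in L^2([0,T];L^2)$ and $p\geqslant2$, write
\[
[f]_{p,T}^2:=\int_0^T\|(p-1)^{\calN/2}f_s\|_{-1}^2\,\dd s .
\]

\begin{proposition}[It\^o trick]\label{prp:trick}
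For $p\geqslant2$ and $T>0$ there is a constant $C_{p,T}$, independent of $\eps$, such that for all $f\in L^2([0,T];L^2)$,
\begin{equation}\label{eq:trick}
\bbE\Big[\sup_{t\leqslant T}\Big|\int_0^tf_s(\xi_s)\,\dd s\Big|^p\Big]\leqslant C_{p,T}\,[f]_{p,T}^p .
\end{equation}
\end{proposition}

\begin{proof}
By stationarity and Fatou's lemma, we may replace $f$ by $\Pi_nf$, and then approximate it in $L^2([0,T];\Pi_nL^2)$. As $1-\nabla$ maps $\Pi_n\calH^1$ isometrically onto $\Pi_nL^2$, we may thus assume that $f_s=F_s-\nabla F_s$ for a step function $F$ with values in $\calP$.

By Lemma \ref{lem:rev}, $\check B_s:=B_{T-s}-B_T$ is a Brownian motion in the filtration of $(\xi_{T-s},\check B_s)_{s\leqslant T}$. By \eqref{eq:ito}, $[G(\xi),B]_t=\int_0^t\nabla G(\xi_s)\,\dd s$ for $G\in\calP$. On each step of $F$, write this covariation as the limit of right-point minus left-point Riemann sums. This gives
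\[
\int_0^tf_s(\xi_s)\,\dd s=\int_0^tF_s(\xi_s)\,\dd s+\int_0^tF_s(\xi_s)\,\dd B_s+\int_{T-t}^TF_{T-s}(\xi_{T-s})\,\dd\check B_s .
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities and stationarity, the supremum over $t$ of each term has $L^p$ norm at most a constant times $(\int_0^T\|F_s\|_{L^p(\pi)}^2\,\dd s)^{1/2}$. By \eqref{eq:hyper}, the last quantity is at most $[f]_{p,T}$.
\end{proof}

\section{The limiting generator and the notion of solution}\label{sec:gen}

In this section we extend $e_\eps$ and $\calL^\eps F$ to $\eps=0$, as elements of $\calH^{-1}$. We then state the martingale problem.

\subsection{The graded sector bound}

We use the formulas \eqref{eq:a} also for $\eps=0$, where $\hat\rho(0)=1$. Thus $e_0$ represents $\omega\mapsto\omega(0)$. For $\eps>0$ and $v,F\in\calP$, the definition of $\calL^\eps$ says that
\begin{equation}\label{eq:form}
\langle v,\calL^\eps F\rangle=-\tfrac12\langle\nabla v,\nabla F\rangle+\beta\sum_{j\geqslant0}\Big(\langle\nabla v_j,a_\eps F_{j+1}\rangle-\langle a_\eps v_{j+1},\nabla F_j\rangle\Big).
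\end{equation}
The following lemma is a version of \cite[Lemma 3.4]{GG25}.

\begin{lemma}\label{lem:sector}
There is $K<\infty$ such that for all $\eps\in[0,1]$, $n\geqslant1$ and $u\in\calH^1\cap H_n$,
\begin{equation}\label{eq:sector}
\|a_\eps u\|\leqslant K\sqrt n\,\|u\|_1 .
\end{equation}
Hence \eqref{eq:form} defines a bounded operator $\calL^\eps:\Pi_n\calH^1\to\calH^{-1}$ for each $n$ and $\eps\in[0,1]$. The operator $\calL:=\calL^0$ does not depend on $\rho$. Moreover $e_0\in\calH^{-1}$, and for $F\in\calP$,
\begin{equation}\label{eq:rate}
\|e_\eps-e_0\|_{-1}\lesssim\sqrt\eps,\qquad\|\calL^\eps F-\calL F\|_{-1}\lesssim_F\sqrt\eps .
\end{equation}
\end{lemma}

\begin{proof}
For a bounded function $\chi$, let $J_\chi(z):=\int|\chi(q)|^2(1+(z+q)^2)^{-1}\mu(\dd q)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Big|\int\chi(q_n)\,u\,\mu(\dd q_n)\Big|^2\leqslant J_\chi(q_{[n-1]})\int(1+q_{[n]}^2)\,|u|^2\,\mu(\dd q_n).
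\end{equation}
Summing over unit intervals, Assumption \ref{ass} gives $\sup_zJ_\chi(z)\lesssim\|\chi\|_\infty^2$. In particular $\|e_0\|_{-1}^2=J_1(0)<\infty$. To obtain \eqref{eq:sector}, take $\chi=\hat\rho(\eps\,\cdot)$, multiply \eqref{eq:cs} by $n^2(n-1)!$, and integrate over the remaining variables.

Now take $\chi=\hat\rho(\eps\,\cdot)-1$, so that $|\chi(q)|\lesssim1\wedge\eps|q|$. The same summation gives $\|e_\eps-e_0\|_{-1}^2=J_\chi(0)\lesssim\eps$. Since $1+q^2\leqslant2(1+z^2)(1+(z+q)^2)$, it follows that $J_\chi(z)\lesssim\eps(1+z^2)$. Then \eqref{eq:cs} yields $\|(a_\eps-a_0)u\|_{-1}\lesssim\sqrt{n\eps}\,\|u\|_1$. It also yields $\|(a_\eps-a_0)F\|\lesssim_F\sqrt\eps$, because $F$ has Schwartz kernels. Inserting these two bounds in \eqref{eq:form}, and using $\nabla F\in\calH^1$, completes the proof.
\end{proof}

\subsection{The martingale problem}

Elements of $\calH^{-1}$ cannot be evaluated at $\eta_t$. As usual in the theory of energy solutions, they can still be integrated in time. We denote by $(\calF_t)$ the completed filtration of $\eta$.

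\begin{definition}\label{def:mp}
A continuous $\calS'$-valued process $\eta$ is \emph{admissible} if for each $T>0$ there is $C_T$ such that for all $f\in L^2$,
\begin{equation}\label{eq:adm}
\sup_{t\leqslant T}\bbE|f(\eta_t)|\leqslant C_T\|f\|,\qquad\bbE\sup_{t\leqslant T}\Big|\int_0^tf(\eta_s)\,\dd s\Big|\leqslant C_T\|f\|_{-1}.
\end{equation}
In that case $I_t(f):=\int_0^tf(\eta_s)\,\dd s$ extends by continuity to $f\in\calH^{-1}$. An admissible process \emph{solves the martingale problem} if, for each $F\in\calP$,
\[
M_t(F):=F(\eta_t)-F(\eta_0)-I_t(\calL F)
\]
is an $(\calF_t)$-martingale. We write $M^\phi:=M(\ell_\phi)$ and $\int_0^t\eta_s(0)\,\dd s:=I_t(e_0)$.
\end{definition}

\section{Existence of solutions}\label{sec:exist}

We now pass to the limit in \eqref{eq:Xeps} and \eqref{eq:ito} in the stationary case. Tightness is needed only for the real-valued process $X^\eps$, because the environment depends continuously on $(\omega,X^\eps)$.

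\begin{proposition}\label{prp:exist}
Let $\pi_0=\pi$. The family $(\omega,B,X^\eps)_{\eps\in(0,1]}$ is tight on $E\times C(\bbR_+,\bbR^2)$. Let $(\omega,B,X)$ be a limit in law along a sequence $\eps_k\to0$, and put $\eta:=\calE^V(\omega,X)$. Then $\eta_t\sim\pi$ for all $t$, the process $\eta$ satisfies \eqref{eq:trick} and solves the martingale problem, and \eqref{eq:ident} holds. Furthermore, for $h\in L^1(\pi)$ and bounded continuous $\Phi$,
\begin{equation}\label{eq:stable}
\bbE\big[h(\omega)\,\Phi(\eta^{\eps_k},B,X^{\eps_k})\big]\longrightarrow\bbE\big[h(\eta_0)\,\Phi(\eta,B,X)\big].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Tightness.} The norms $\|e_\eps\|_{-1}$ are bounded by Lemma \ref{lem:sector}. Apply \eqref{eq:trick} with $p=4$ and $f_r=\mathbf 1_{[s,t]}(r)e_\eps$. By \eqref{eq:Xeps} we get $\bbE|X^\eps_t-X^\eps_s|^4\lesssim_T|t-s|^2$ for $s,t\leqslant T$, and Kolmogorov's criterion applies.

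By Skorokhod's theorem, we may take copies $(\omega^k,B^k,X^k)$ of $(\omega,B,X^{\eps_k})$ that converge almost surely to $(\omega,B,X)$. By \eqref{eq:env}, the associated processes $\xi^k$ and $\eta^k$ both converge almost surely to $\eta$ in $C(\bbR_+,\calS')$. Lemma \ref{lem:rev} then gives $\eta_t\sim\pi$. Independence is preserved in the limit, so $B$ is a Brownian motion in the filtration $\sigma(\omega,B_s,X_s:s\leqslant t)$.

\emph{Fixed times.} For $p\in\{1,2\}$ and $f\in L^p(\pi)$,
\begin{equation}\label{eq:fixed}
f(\xi^k_t)\longrightarrow f(\eta_t)\quad\text{in }L^p(\bbP).
\end{equation}
Indeed, this is clear for bounded continuous functions of finitely many $\ell_\phi$. These are dense, and both sides depend isometrically on $f$. The case $t=0$, $f=h$ gives \eqref{eq:stable}.

\emph{Time integrals.} By \eqref{eq:fixed} and dominated convergence, $\int_0^T|f_s(\xi^k_s)-f_s(\eta_s)|\,\dd s\to0$ in $L^2(\bbP)$ for every $f\in L^2([0,T];L^2)$. By Fatou's lemma $\eta$ inherits \eqref{eq:trick}, and so it is admissible. Moreover, if $f^k\in L^2$ and $f^k\to f$ in $\calH^{-1}$, then
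\begin{equation}\label{eq:addconv}
\int_0^tf^k(\xi^k_s)\,\dd s\longrightarrow I_t(f)\quad\text{in }L^2(\bbP).
\end{equation}
To see this, use \eqref{eq:trick} with $p=2$ to replace both $f^k$ and $f$ by a fixed element of $L^2$ that is close to $f$ in $\calH^{-1}$.

\emph{Stochastic integrals.} For $G\in\calP$ we claim that $\int_0^tG(\xi^k_s)\,\dd B^k_s\to\int_0^tG(\eta_s)\,\dd B_s$ in probability. The Riemann sums of a fixed mesh $\theta$ converge almost surely. With $s_\theta:=\theta\lfloor s/\theta\rfloor$, their mean square errors satisfy, by \eqref{eq:fixed},
\[
\int_0^t\bbE|G(\xi^k_s)-G(\xi^k_{s_\theta})|^2\,\dd s\ \xrightarrow{k\to\infty}\ \int_0^t\bbE|G(\eta_s)-G(\eta_{s_\theta})|^2\,\dd s .
\]
The right side tends to $0$ with $\theta$, since $G(\eta_s)$ is continuous in $s$ and bounded in $L^4(\bbP)$. This proves the claim.

By the claim, \eqref{eq:addconv} and \eqref{eq:rate}, the identities \eqref{eq:ito} and \eqref{eq:Xeps} become
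\[
M_t(F)=\int_0^t\nabla F(\eta_s)\,\dd B_s,\qquad X_t=B_t-\beta I_t(e_0).
\]
These contain \eqref{eq:ident}. The martingale $M(F)$ is adapted to the smaller filtration $(\calF_t)$, so it is also an $(\calF_t)$-martingale.
\end{proof}

\section{Uniqueness of solutions}\label{sec:unique}

This section contains the central step. We prove uniqueness for the forward equation, and then deduce it for the martingale problem.

\begin{lemma}\label{lem:forward}
Let $m:[s,T]\to L^2$ be bounded and measurable, and suppose that $w(t):=\int_s^tm(r)\,\dd r$ is bounded in $\calH^1$. If
\begin{equation}\label{eq:forward}
\langle m(t),F\rangle=\langle w(t),\calL F\rangle\qquad\text{for all }F\in\calP,\ t\in[s,T],
\end{equation}
then $m(t)=0$ for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sector} and density, \eqref{eq:forward} holds for all $F\in\Pi_n\calH^1$. Choose $F=\Pi_nw(t)$. In the sum in \eqref{eq:form}, the terms with $j<n$ then cancel and those with $j>n$ vanish. Using \eqref{eq:sector} on the remaining term, we obtain for almost every $t$
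\[
\frac12\frac{\dd}{\dd t}\|\Pi_nw\|^2=\langle w,\calL\Pi_nw\rangle=-\tfrac12\|\nabla\Pi_nw\|^2-\beta\langle a_0w_{n+1},\nabla w_n\rangle\leqslant\beta K\sqrt{n+1}\,\|w_{n+1}\|_1\|w_n\|_1 .
\]
Divide by $\sqrt{n+1}$, integrate in time and sum over $n$. This gives
\[
\sum_{n\geqslant0}\frac{\|\Pi_nw(t)\|^2}{\sqrt{n+1}}\leqslant2\beta K\int_s^t\|w(r)\|_1^2\,\dd r<\infty .
\]
The numerators increase to $\|w(t)\|^2$, while $\sum(n+1)^{-1/2}=\infty$. Hence $w(t)=0$, and then $m(t)=0$ by \eqref{eq:forward}.
\end{proof}

\begin{theorem}\label{thm:unique}
Two solutions of the martingale problem with the same initial law have the same law. Every solution is a Markov process.
\end{theorem}

\begin{proof}
Let $\eta,\tilde\eta$ be solutions, and let $G,\tilde G$ be bounded random variables, measurable with respect to $\calF_s$ and $\tilde\calF_s$ respectively. By the first bound in \eqref{eq:adm}, the formula
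\[
\langle m(t),f\rangle:=\bbE[Gf(\eta_t)]-\bbE[\tilde Gf(\tilde\eta_t)],\qquad f\in L^2,
\]
defines a locally bounded measurable map $m:[s,\infty)\to L^2$. We claim that $m(s)=0$ implies $m\equiv0$.

Let $w(t):=\int_s^tm(r)\,\dd r$. For $f\in L^2$,
\[
\langle w(t),f\rangle=\bbE\big[G\,(I_t(f)-I_s(f))\big]-\bbE\big[\tilde G\,(\tilde I_t(f)-\tilde I_s(f))\big].
\]
By the second bound in \eqref{eq:adm}, this is $O(\|f\|_{-1})$, locally uniformly in $t$. So $w$ is locally bounded in $\calH^1$, and the identity extends to $f\in\calH^{-1}$. For $f=\calL F$, the martingale property turns its right side into $\langle m(t)-m(s),F\rangle$. The claim now follows from Lemma \ref{lem:forward}.

Suppose that $\eta$ and $\tilde\eta$ have the same joint law at times $0=t_0<\dots<t_j=s$. Apply the claim with $G$ and $\tilde G$ given by the same bounded function of the values at these times. It shows that the joint laws still agree after any later time is added, so uniqueness follows by induction. For the Markov property, apply the claim with $\tilde\eta=\eta$ and $\tilde G=\bbE[G\mid\eta_s]$. This gives $\bbE[f(\eta_t)\mid\calF_s]=\bbE[f(\eta_t)\mid\eta_s]$ for $t\geqslant s$.
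\end{proof}

\section{Construction and characterisation of the polymer}\label{sec:polymer}

We first complete the proof of the convergence theorem. After that we relate the limit to energy solutions.

\subsection{Convergence of the mollified SRBP}\label{sec:conv}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:full}]
If $V=0$, then $\eta^\eps=0$ and $X^\eps=B$, and there is nothing to prove. Otherwise, fix $\phi\in\calS$ with $(\phi',\phi')>0$.

First let $\pi_0=\pi$, and let $(\eta,B,X)$ be any limit point given by Proposition \ref{prp:exist}, for any mollifier. The martingale problem does not involve $\rho$, so Theorem \ref{thm:unique} determines the law of $\eta$. For each $s$, the Gaussian variable $\eta_s(\phi')$ is almost surely non-zero. Hence \eqref{eq:ident} gives
\[
B_t=-\int_0^t\frac{\mathbf 1\{\eta_s(\phi')\neq0\}}{\eta_s(\phi')}\,\dd M^\phi_s,\qquad X_t=B_t-\beta I_t(e_0).
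\]
Here $M^\phi$ and $I(e_0)$ are constructed from $\eta$ alone. All limit points $(\eta,B,X)$ therefore have the same law. By tightness, \eqref{eq:stable} holds along the whole family $\eps\to0$.

For general $\pi_0$, take $h=\dd\pi_0/\dd\pi$ in \eqref{eq:stable}. The left side is then the expectation of $\Phi(\eta^\eps,B,X^\eps)$ when $\omega\sim\pi_0$. So we have convergence in law, and the limit is the stationary law weighted by $h(\eta_0)$. This weight depends only on time $0$, so $B$ remains a Brownian motion. If $h\in L^2$, then the weighted process is admissible by Cauchy--Schwarz, each $M(F)$ remains a martingale, and \eqref{eq:ident} persists. Theorem \ref{thm:unique} gives the remaining assertions.
\end{proof}

\subsection{Characterisation by energy solutions}\label{sec:char}

We recall \cite[Definition 3.10]{GG25} in our notation. Our $\calH^{-1}$ norm is equivalent to the one used there. We exclude $p_0=1$, for which condition (ii) would be empty and $M^\phi$ undefined. A \emph{cylinder function} is a Schwartz function of finitely many $\ell_\phi$, and possibly of time.

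\begin{definition}\label{def:energy}
A continuous $\calS'$-valued process $\eta$ is an \emph{energy solution} of \eqref{eq:spde} if there is $p_0>1$ such that the following hold for all $T>0$.
\begin{enumerate}
\item[(i)] $\sup_{t\leqslant T}\bbE|f(\eta_t)|\lesssim_T\|f\|$ for cylinder functions $f$.
\item[(ii)] $\bbE\sup_{t\leqslant T}|\int_0^tf_s(\eta_s)\,\dd s|^p\lesssim_{p,T}[f]_{2p,T}^p$ for $p\in[1,p_0)$ and time-dependent cylinder functions $f$.
\item[(iii)] For $\phi\in\calS$, $M^\phi$ is an $(\calF_t)$-martingale with quadratic variation $\int_0^t\eta_s(\phi')^2\,\dd s$.
\end{enumerate}
\end{definition}

By density, (i) and the case $p=1$ of (ii) make $\eta$ admissible, so that (iii) is meaningful. Condition (ii) also extends\footnote{For a quadratic polynomial $f$ in $\ell_{\phi_1},\dots,\ell_{\phi_d}$, use the cylinder functions $fe^{-\kappa Q}$ with $Q=\sum_i\ell_{\phi_i}^2$, and smooth the indicator of $[s,t]$. The term $\kappa^jfQ^j/j!$ has degree at most $2j+2$ and norm at most $(C\kappa)^j$ for $j\geqslant1$. Hence $\|c^{\calN}(fe^{-\kappa Q}-f)\|\to0$ as $\kappa\to0$, for every $c\geqslant1$. Such polynomials are dense in $\Pi_2\calH^{-1}$.} to
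\begin{equation}\label{eq:incr}
\|I_t(f)-I_s(f)\|_{L^p(\bbP)}\lesssim_{p,T}|t-s|^{1/2}\|f\|_{-1},\qquad f\in\Pi_2\calH^{-1},\quad s,t\leqslant T,\quad p\in[1,p_0).
\end{equation}

The next lemma corresponds to \cite[Theorem 3.15]{GG25}, which requires $p_0>4$. As in that proof, we approximate $\eta(\phi)$ by a semimartingale. We restart the approximation on short intervals, in the manner of a sewing argument, and this makes H\"older's inequality sufficient.

\begin{lemma}\label{lem:energy}
Every energy solution solves the martingale problem.
\end{lemma}

\begin{proof}
By polarisation it suffices to treat $F=\ell_\phi^n$ with $n\geqslant2$. Fix $T>0$ and $p\in(1,p_0)$. Consider an interval $[s,s+\theta]\subset[0,T]$ with $\theta\leqslant1$, and put $\eps:=\theta^2$. On this interval we compare $Y_r:=\eta_r(\phi)$ with the semimartingale
\[
Z_r:=Y_s+M^\phi_r-M^\phi_s+\int_s^rA_u\,\dd u,\qquad A_u:=\calL^\eps\ell_\phi(\eta_u).
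\]
Since $Y_r-Z_r=(I_r-I_s)(\calL\ell_\phi-\calL^\eps\ell_\phi)$, the bounds \eqref{eq:incr} and \eqref{eq:rate} give $\|Y_r-Z_r\|_{L^p(\bbP)}\lesssim\theta^{3/2}$. Next, $\calL^\eps\ell_\phi=\frac12\ell_{\phi''}+\beta\,{:}\ell_{\phi'}e_\eps{:}$, and $\|e_\eps\|^2\lesssim\eps^{-1}$ by Assumption \ref{ass}, so $\|\calL^\eps\ell_\phi\|\lesssim\theta^{-1}$. By (i), \eqref{eq:hyper} and the Burkholder--Davis--Gundy inequality, every moment of $\theta A_r$, $\eta_r(\phi')$, $Y_r$ and $Z_r$ is therefore bounded uniformly in $r,s,\theta$.

By It\^o's formula, the variable
\[
Z_{s+\theta}^n-Z_s^n-\int_s^{s+\theta}\Big(nZ_r^{n-1}A_r+\tbinom n2Z_r^{n-2}\eta_r(\phi')^2\Big)\dd r
\]
has zero conditional mean given $\calF_s$. By H\"older's inequality and the bounds above, replacing $Z$ by $Y$ changes it by $O(\theta^{3/2})$ in $L^1(\bbP)$. After this replacement the integrand is $\calL^\eps F(\eta_r)$, because $\calL^\eps-\frac12\nabla^2$ is a derivation.

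Now divide an arbitrary interval $[s,t]\subset[0,T]$ into pieces of equal length $\theta$, and sum. We get
\[
\bbE\Big|\,\bbE\Big[F(\eta_t)-F(\eta_s)-\int_s^t\calL^\eps F(\eta_r)\,\dd r\,\Big|\,\calF_s\Big]\Big|\lesssim\theta^{1/2}.
\]
Let $\theta\to0$. By \eqref{eq:rate} and \eqref{eq:adm}, the integral converges in $L^1(\bbP)$ to $I_t(\calL F)-I_s(\calL F)$.
\end{proof}

Far from the origin, the polymer has hardly changed its environment, and $\eta_t$ is almost a translate of $\eta_0$. The last lemma recovers the translation.

\begin{lemma}\label{lem:recover}
Let $V\neq0$. There is a measurable map $\Psi:\calS'\times\calS'\to\bbR$ with the following property. For $\pi$-almost every $\omega$, and all continuous paths $X$ with $X_0=0$, the path $\eta=\calE^V(\omega,X)$ satisfies $X_t=\Psi(\eta_0,\eta_t)$ for all $t$.
\end{lemma}

\begin{proof}
Fix $\phi\in\calS$ with $(\phi,\phi)>0$, and let $\phi_y:=\phi(\cdot-y)$. Under $\pi$, $z(y):=\omega(\phi_y)$ is a smooth stationary Gaussian process with covariance $c(x)=\int\cos(qx)|\hat\phi(q)|^2\mu(\dd q)$. Since $\mu$ has a density, $c(x)<c(0)$ for $x\neq0$, and $c$ vanishes at infinity. A stationary Gaussian process whose covariance vanishes at infinity is ergodic \cite{Mar49}. So, almost surely,
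\[
\lim_{N\to\infty}\frac1N\int_0^Nz(y+x')z(y+x)\,\dd y=c(x'-x)
\]
for all rational $x,x'$. By Cauchy--Schwarz and the ergodic theorem for $z^2$ and $(z')^2$, these averages are almost surely locally Lipschitz in $(x,x')$, uniformly in $N\geqslant1$. The limit thus holds for all real $x,x'$ at once.

By \eqref{eq:env}, $\eta_t(\phi_y)=z(y+X_t)+\beta\int_0^tV'(\phi_{y+X_t-X_s})\,\dd s$. The last term tends to $0$ as $y\to\infty$, by the Riemann--Lebesgue lemma. Therefore
\[
\lim_{N\to\infty}\frac1N\int_0^N\eta_t(\phi_y)\,\eta_0(\phi_{y+x})\,\dd y=c(X_t-x)\qquad\text{for all }x\in\bbR .
\]
Enumerate the rationals, and let $x_j$ be the first one at which the left side exceeds $c(0)-1/j$. Each $x_j$ is a measurable function of $(\eta_0,\eta_t)$, and $x_j\to X_t$. Define $\Psi:=\lim_jx_j$ where this makes sense, and $\Psi:=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
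The law of $\eta$ is the stationary law weighted by $h(\eta_0)$, with $h\in L^2$. By Cauchy--Schwarz, condition (i) follows from stationarity, and (ii) follows for every $p\geqslant1$ from \eqref{eq:trick} with exponent $2p$. Condition (iii) follows from \eqref{eq:ident}. So $\eta$ is an energy solution. It is unique by Lemma \ref{lem:energy} and Theorem \ref{thm:unique}, which proves (a).

For (b), part (a) shows that $\tilde\eta:=\calE^V(\tilde\omega,\tilde X)$ has the law of $\eta=\calE^V(\eta_0,X)$. We have $\tilde\omega=\tilde\eta_0$. Since $\pi_0\ll\pi$, Lemma \ref{lem:recover} gives $\tilde X_t=\Psi(\tilde\eta_0,\tilde\eta_t)$ and $X_t=\Psi(\eta_0,\eta_t)$ almost surely. The two pairs therefore have the same law.
\end{proof}

\end{document}
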